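\documentclass[11pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\usepackage{theorem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{rema}[thm]{Remark}

\def\qed{\hfill{$\blacksquare$}\medskip}
\def\bp{\noindent{\it Proof.}\ }

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ap}[1]{\overset{\approx}{#1}}

\begin{document}

\title{The M\"uger--Tuset integral formula for Lie groups,\\
proved by integration by parts on $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of M\"uger and Tuset for the Haar integral on a compact connected Lie
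group, and of their theorem converting moments of finite type functions into moments of Laurent polynomials.
We average a highest weight projection over a sequence of $SU(2)$-subgroups and show that the result is a
scalar, because it satisfies a linear equation that has no other self-adjoint solutions. Apart from textbook
facts on roots and weights, the proof uses integration by parts on $SU(2)$ and the Stone--Weierstrass
theorem. All compact connected groups are treated at once, and the passage to Laurent polynomials is shown to
be an algebra homomorphism.
\end{abstract}

\section{Introduction}

Let $K$ be a compact connected Lie group and $\C[K]$ its algebra of finite type functions, that is, the span
of the matrix coefficients of its finite dimensional representations. Mathieu \cite{mathieu} conjectured that
if $f,g\in\C[K]$ and all positive powers of $f$ have Haar integral zero, then so does $f^ng$ for large $n$.
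This is true for tori \cite{DvK}. To approach the general case, M\"uger and Tuset \cite{MT} proved that such
integrals can always be written in the form
\[ \int_K f^pg^q\,dk=C_K\int_{[0,1]^N\times\T^M}\ap{f}{}^{\,p}\,\ap{g}{}^{\,q}\,\delta(x)\,
   dx_1\cdots dx_N\,\frac{dz_1}{z_1}\cdots\frac{dz_M}{z_M}, \]
where $\ap{f}$ and $\ap{g}$ are polynomial in $x$ and Laurent polynomial in $z$, and $\delta$ is a monomial
of odd degree in each variable. This is their main result, \cite[Theorem 5.5]{MT}. It rests on an explicit
formula for the Haar measure, \cite[Section 4]{MT}. Long \cite{long1,long2} has since shown that the
conjecture fails for every non-abelian $K$, which does not affect either result. Our purpose is to prove
both by simpler means.

The formula for the Haar measure is derived in \cite{MT} from the work of Lu \cite{lu}, and is related to a
formula of Reshetikhin and Yakimov \cite{RY}. One complexifies $K$, uses the Bruhat decomposition to restrict
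attention to the big cell of the flag manifold, and uses the Iwasawa decomposition to construct coordinates on
that cell. Then one computes the invariant volume form in these coordinates. Caine and Pickrell \cite{CP} and
Pickrell \cite{pickrell} obtain similar product formulae by computing the Jacobian of a triangular
factorization. The classical method of Gindikin--Karpelevich \cite{GK} and Schiffmann \cite{schiffmann}, from
which we take the idea of treating one simple reflection at a time, also works on the big cell.

We need neither decomposition, and we never have to show that the parameters in the formula are coordinates on
$K$. Let us describe what is done instead. Let $V$ be an irreducible representation and $P$ the projection
onto its highest weight line. To identify the Haar measure it is enough to know that the proposed measure
averages the conjugates of $P$ to a scalar, for every $V$. Consider the linear maps
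\[ D_\lambda(A)=\sum_{\alpha>0}E_\alpha[E_{-\alpha},A]-H_{\lambda+\rho}A,\qquad A\in\End V, \]
where $\rho$ is the half sum of the positive roots. It is immediate that $D_\rho$ kills $P$, and easy to see
that the only self-adjoint operators killed by $D_{-\rho}$ are scalars. Integration by parts shows that a
weighted average over the $SU(2)$-subgroup of a simple root $\alpha$ intertwines $D_\lambda$ with
$D_{s_\alpha\lambda}$. A reduced expression of the longest Weyl group element leads from $\rho$ to $-\rho$,
and so the corresponding sequence of averages turns $P$ into a scalar.

The intertwining relation has a predecessor in the work of Tarasov and Varchenko \cite[Lemma 16]{TV}, who
prove a relation of the same kind for dynamical Weyl group operators using Verma modules. Those operators
are in turn connected with the factorized extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}, see
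\cite{EV}. We use no result from these papers. The conjugates of $P$ are the coherent states of Perelomov
\cite{perelomov}, and the density statement about them that we need is well known. What seems to be new is
the direct proof of the relation and its use to identify the Haar measure.

Section \ref{s-lie} fixes the notation and proves the density statement. The argument just sketched occupies
Section \ref{s-avg}, and in Section \ref{s-int} we read off the integration formula, Theorem \ref{thm-haar}.
In Section \ref{s-fin} we obtain the main result, Theorem \ref{thm-main}, and with it the reformulation of
Mathieu's conjecture.

\section{Some highest weight theory}\label{s-lie}

The facts recalled here can be found in \cite[Chapters II, IV, V]{knapp}. All Haar measures are normalized,
and $\T$ is the unit circle.

Let $K$ be any compact connected Lie group and $T$ a maximal torus, and let $\mathfrak g$ and $\mathfrak h$
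be the complexifications of their Lie algebras $\mathfrak k$ and $\mathfrak t$. Let $X\mapsto X^*$ be the
conjugate linear map on $\mathfrak g$ that equals $-1$ on $\mathfrak k$. Choose an invariant symmetric bilinear
form $(\cdot,\cdot)$ on $\mathfrak g$ that is negative definite on $\mathfrak k$, so that $(X,Y^*)$ is a
$K$-invariant inner product. For $\lambda\in\mathfrak h^*$ let $H_\lambda\in\mathfrak h$ be the element
corresponding to $\lambda$ under the form, which we also transfer to $\mathfrak h^*$.

Fix a system of positive roots, with half sum $\rho$. For $\alpha>0$ choose a root vector $E_\alpha$ of length
one and put $E_{-\alpha}=E_\alpha^*$. The $E_\alpha$ are orthonormal, and $[E_\alpha,E_{-\alpha}]=H_\alpha$.
We write $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and $s_\alpha\lambda=\lambda-(\lambda,\alpha^\vee)\alpha$. The
number $(\rho,\alpha^\vee)$ is a positive integer for $\alpha>0$, and it equals $1$ for simple $\alpha$. For
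each simple $\alpha$ there is a homomorphism $\varphi_\alpha\colon SU(2)\to K$ whose complexified differential
sends
\[ E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad F=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
   H=\begin{pmatrix}1&0\\0&-1\end{pmatrix} \]
to $\kappa^{-1/2}E_\alpha$, $\kappa^{-1/2}E_{-\alpha}$ and $\kappa^{-1}H_\alpha$, where
$\kappa=(\alpha,\alpha)/2$.

Fix a reduced expression $s_1\cdots s_L$ of the longest element of the Weyl group. Here $s_j=s_{\alpha_j}$ for
a sequence $\alpha_1,\dots,\alpha_L$ of simple roots, in general with repetitions. The longest element is an
involution sending $\rho$ to $-\rho$, and the roots $\beta_j=s_1\cdots s_{j-1}(\alpha_j)$ are the positive
roots, each listed once. Thus $\dim K=2L+R$ with $R=\dim T$. We put
\[ m_j=(\rho,\beta_j^\vee)\in\N=\{1,2,\dots\},\qquad \varphi_j=\varphi_{\alpha_j}. \]

Let $V$ be an irreducible unitary representation of $K$. We use the same symbols for elements of $K$ or
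$\mathfrak g$ and for the operators by which they act, so that $X^*$ is the adjoint of $X$. The vectors killed
by all $E_\alpha$ with $\alpha>0$ form the highest weight line, and those killed by all $E_{-\alpha}$ form the
lowest weight line. Let $P=P_V$ be the orthogonal projection onto the former. It commutes with $T$. We include
the proof of the following known fact.

\begin{lem}\label{lem-dense}
The functions $k\mapsto\Tr(B\,kP_Vk^{-1})$, with $V$ irreducible and $B\in\End V$, span a uniformly dense
subspace of $C(K/T)$.
\end{lem}

\bp The span contains the constants and is closed under complex conjugation. It is also closed under products,
because $P_V\otimes P_{V'}$ projects onto the highest weight line of an irreducible subrepresentation of
$V\otimes V'$. By the Stone--Weierstrass theorem it remains to separate points, that is, to show that an
element $k$ commuting with every $P_V$ lies in $T$. Take $V$ of highest weight $2\rho$. Then
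$\Tr(XP_V)=(X,H_{2\rho})$ for all $X\in\mathfrak g$, as one checks on $\mathfrak h$ and on root vectors. Hence
$\Ad(k)$ fixes $iH_\rho\in\mathfrak t$. The centralizer of this element is connected
\cite[Corollary 4.51]{knapp}, and it has Lie algebra $\mathfrak t$ since no root is orthogonal to $\rho$.
So $k\in T$.
\qed

\section{Averaging over $SU(2)$-subgroups}\label{s-avg}

Fix an irreducible unitary representation $V$. For $\lambda\in\mathfrak h^*$ and $A\in\End V$ put
\[ D_\lambda(A)=\sum_{\alpha>0}E_\alpha[E_{-\alpha},A]-H_{\lambda+\rho}A. \]

\begin{lem}\label{lem-ends}
We have $D_\rho(P)=0$. If $A$ is self-adjoint and $D_{-\rho}(A)=0$, then $A$ is a scalar.
\end{lem}

\bp For $\alpha>0$ we have $E_\alpha P=0$, and by taking adjoints $PE_{-\alpha}=0$. Therefore
$E_\alpha[E_{-\alpha},P]=H_\alpha P$. Summing over $\alpha$ gives the first claim.

Now let $A=A^*$ satisfy $\sum_{\alpha>0}E_\alpha[E_{-\alpha},A]=0$, and let $r$ be its smallest eigenvalue.
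The positive semidefinite operator $B=A-r\id$ satisfies the same equation. So for $\xi\in\ker B$ we get
\[ 0=\sum_{\alpha>0}\langle E_\alpha[E_{-\alpha},B]\xi,\xi\rangle
    =-\sum_{\alpha>0}\langle BE_{-\alpha}\xi,E_{-\alpha}\xi\rangle, \]
whence $E_{-\alpha}\xi\in\ker B$ for all $\alpha>0$. Since long enough products of the $E_{-\alpha}$ vanish,
$\ker B$ contains a non-zero vector killed by all of them. In other words, $A$ acts on the lowest weight line
by its smallest eigenvalue. Applying this to $-A$, we find that $A$ acts there by its largest eigenvalue as
well. Thus $A$ is a scalar.
\qed

Write the elements of $SU(2)$ as $u=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, so that
$b=-\bar c$. Under the Haar measure $du$ the first column is uniformly distributed on the unit sphere of
$\C^2$. This means that $|c|^2$ is uniform on $[0,1]$, the phases of $a$ and $c$ are uniform on $\T$, and the
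three are independent. Hence for $m\in\N$ the polynomial
\[ \omega_m(u)=m|c|^{2m-2}=m(-bc)^{m-1} \]
is a probability density. For a simple root $\alpha$ and $A\in\End V$ we define
\[ A^u=\varphi_\alpha(u)A\varphi_\alpha(u)^{-1},\qquad S_{\alpha,m}(A)=\int_{SU(2)}A^u\,\omega_m(u)\,du. \]
The map $S_{\alpha,m}$ preserves traces and self-adjointness.

\begin{lem}\label{lem-reflect}
Let $\alpha$ be a simple root and suppose $m=(\lambda,\alpha^\vee)\in\N$. Then
$S_{\alpha,m}\,D_\lambda=D_{s_\alpha\lambda}\,S_{\alpha,m}$.
\end{lem}

\bp Write $S=S_{\alpha,m}$ and $\omega=\omega_m$, and let $E,F,H$ act on $V$ through $\varphi_\alpha$. The
weight $\sigma=\lambda+\rho-\frac{1+m}{2}\alpha$ is orthogonal to $\alpha$, and
$s_\alpha\lambda+\rho=\sigma+\frac{1-m}{2}\alpha$. So with $\kappa=(\alpha,\alpha)/2$ we have
$D_\lambda=D'+\kappa\Theta_m$ and $D_{s_\alpha\lambda}=D'+\kappa\Theta_{-m}$, where
\[ D'(A)=\sum_{\beta>0,\ \beta\neq\alpha}E_\beta[E_\beta^*,A]-H_\sigma A,\qquad
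   \Theta_{\pm m}(A)=E[F,A]-\tfrac{1\pm m}{2}HA. \]
As $\alpha$ is simple, the span of the $E_\beta$ in this sum is invariant under $\Ad\,\varphi_\alpha(u)$. The
$E_\beta$ are an orthonormal basis of that span, and the sum is the same for every orthonormal basis. Moreover
$H_\sigma^u=H_\sigma$. Hence $D'(A)^u=D'(A^u)$, so $D'$ commutes with $S$. It remains to prove
$S\Theta_m=\Theta_{-m}S$.

Let $\partial_l$ and $\partial_r$ be the complex vector fields on $SU(2)$ obtained by differentiating left and
right translations along $F\in\mathfrak{su}(2)\otimes\C$. Since $du$ is bi-invariant, we can integrate by parts
with either of them. On the matrix entries and on $A^u$ they act by
\[ \partial_lu=Fu=\begin{pmatrix}0&0\\a&b\end{pmatrix},\quad
   \partial_ru=uF=\begin{pmatrix}b&0\\d&0\end{pmatrix},\quad
   \partial_lA^u=[F,A^u],\quad \partial_rA^u=[F,A]^u. \]
In particular $\partial_rE^u=-H^u$. If $\eta$ denotes the derivative of the polynomial $m(-bc)^{m-1}$ with
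respect to $c$, then
\[ \partial_l\omega=\eta a,\qquad\partial_r\omega=\eta d,\qquad(m-1)\omega=\eta c. \]
Integrating by parts once in each line, we obtain
\begin{align*}
 S\Theta_m(A)&=\int\omega\,\big(E^u\,\partial_rA^u-\tfrac{1+m}{2}H^uA^u\big)\,du
   =-\int\eta\,\big(d\cdot E+\tfrac c2\cdot H\big)^uA^u\,du,\\
 \Theta_{-m}S(A)&=\int\omega\,\big(E\,\partial_lA^u-\tfrac{1-m}{2}HA^u\big)\,du
   =-\int\eta\,\big(a\cdot E-\tfrac c2\cdot H\big)A^u\,du.
\end{align*}
The two integrands on the right are equal, because $X^u=uXu^{-1}$ for $X\in\mathfrak{sl}(2,\C)$ and
\[ \begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}c/2&d\\0&-c/2\end{pmatrix}
  =\begin{pmatrix}ac/2&ad-bc/2\\c^2/2&cd/2\end{pmatrix}
  =\begin{pmatrix}-c/2&a\\0&c/2\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}. \]
\qed

We now follow the reduced expression, writing $S_j=S_{\alpha_j,m_j}$.

\begin{prop}\label{prop-scalar}
We have $S_1\cdots S_L(P)=\id/\dim V$.
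\end{prop}

\bp Put $\lambda_j=-s_j\cdots s_1\rho$, so that $\lambda_0=-\rho$, $\lambda_L=\rho$ and
$s_j\lambda_j=\lambda_{j-1}$. Since
\[ (\lambda_j,\alpha_j^\vee)=(s_{j-1}\cdots s_1\rho,\alpha_j^\vee)=(\rho,\beta_j^\vee)=m_j, \]
Lemma \ref{lem-reflect} gives $D_{\lambda_{j-1}}S_j=S_jD_{\lambda_j}$. Hence
$D_{-\rho}S_1\cdots S_L(P)=S_1\cdots S_LD_\rho(P)=0$. The operator $S_1\cdots S_L(P)$ is self-adjoint with
trace $1$, so Lemma \ref{lem-ends} finishes the proof.
\qed

\noindent{\bf Example.} For $SU(3)$ acting on $\C^3$ we have $(m_1,m_2,m_3)=(1,2,1)$. Each $S_j$ replaces two
adjacent entries $y,y'$ of a diagonal matrix by $\frac{y+m_jy'}{m_j+1},\frac{m_jy+y'}{m_j+1}$. Starting from
$P$, the successive diagonals are
\[ (1,0,0)\mapsto(\tfrac12,\tfrac12,0)\mapsto(\tfrac12,\tfrac16,\tfrac13)\mapsto(\tfrac13,\tfrac13,\tfrac13). \]

\section{The integration formula}\label{s-int}

For $x\in[0,1]$ and $w\in\C\setminus\{0\}$ let
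\[ u(x,w)=\begin{pmatrix}iw\sqrt{1-x^2}&ix\\ix&-iw^{-1}\sqrt{1-x^2}\end{pmatrix}\in SL(2,\C). \]
This matrix lies in $SU(2)$ when $w\in\T$. On $[0,1]^L\times\T^L$ we define a map $Q$ into $K$ and a
probability measure $\nu$ by
\[ Q(x,w)=\varphi_1(u(x_1,w_1))\cdots\varphi_L(u(x_L,w_L)),\qquad
   d\nu=\prod_{j=1}^L2m_jx_j^{2m_j-1}\,dx_j\,\frac{dw_j}{2\pi iw_j}. \]

\begin{thm}\label{thm-haar}
For every compact connected Lie group $K$ and every integrable function $f$ on $K$,
\begin{equation}\label{eq-haar}
 \int_Kf(k)\,dk=\int_{[0,1]^L\times\T^L}\int_Tf(Q(x,w)\,t)\,dt\,d\nu(x,w).
\end{equation}
\end{thm}

\bp We first express the averages of Section \ref{s-avg} in the variables $x,w$. By the description of $du$
given there, $u(x,w)\,\mathrm{diag}(\zeta,\bar\zeta)$ is Haar distributed on $SU(2)$ if $x^2,w,\zeta$ are
independent and uniform. If $A$ commutes with $T$, the diagonal factor has no effect on $A^u$, so
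\begin{equation}\label{eq-S}
 S_{\alpha,m}(A)=\int_0^1\int_\T A^{u(x,w)}\,\frac{dw}{2\pi iw}\,2mx^{2m-1}\,dx.
\end{equation}
This operator again commutes with $T$. Indeed, $T$ is generated by $\exp(\mathfrak t\cap\ker\alpha)$, which
commutes with every $A^u$, and by the images under $\varphi_\alpha$ of the diagonal matrices, and $\omega_m$
is invariant under left translation by diagonal matrices.

We can therefore apply (\ref{eq-S}) to each factor of $S_1\cdots S_L(P)$. Proposition \ref{prop-scalar} and
Schur's lemma give
\[ \int QPQ^{-1}\,d\nu=\frac{\id}{\dim V}=\int_KkPk^{-1}\,dk \]
for every irreducible $V$. By Lemma \ref{lem-dense}, it follows that $\int h\circ Q\,d\nu=\int_Kh\,dk$ for all
$h\in C(K/T)$. Taking $h(k)=\int_Tf(kt)\,dt$ proves (\ref{eq-haar}) for continuous $f$. Thus the image of
$d\nu\,dt$ under $(x,w,t)\mapsto Q(x,w)t$ is the Haar measure, and (\ref{eq-haar}) holds for all integrable
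$f$.
\qed

\begin{rema}
1. For simple $K$ this is the formula of \cite[Section 4]{MT}, including the constant. There the $j$-th factor
of $d\nu$ appears as $\frac{(\rho,\beta_j)}{\pi}\cdot\frac{2}{(\beta_j,\beta_j)}x_j^{2m_j-1}dx_j\frac{dw_j}{iw_j}$.

2. The version in complex coordinates results from putting $y=w\sqrt{1-x^2}/x$. This turns $u(x,w)$ into
$i(1+|y|^2)^{-1/2}\left(\begin{smallmatrix}y&1\\1&-\bar y\end{smallmatrix}\right)$, and the $j$-th factor of
$d\nu$ into $\frac{m_j}{\pi}(1+|y|^2)^{-m_j-1}$ times Lebesgue measure on $\C$.
\end{rema}

\section{Passage to Laurent polynomials}\label{s-fin}

To remove the square roots we use the same matrix as \cite{MT}, namely
\[ v(x,w)=\begin{pmatrix}iw(1-x^2)&ix\\ix&-iw^{-1}\end{pmatrix}\in SL(2,\C). \]
The point is that $v(x,w)=u(x,w\sqrt{1-x^2})$ for $0\le x<1$.

Choose an isomorphism $\psi\colon\T^R\to T$. The matrix coefficients of $SU(2)$ are polynomials in the entries,
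and those of $\T^R$ are Laurent polynomials. So for $f\in\C[K]$ the function
\[ \widehat f(u_1,\dots,u_L,z)=f(\varphi_1(u_1)\cdots\varphi_L(u_L)\psi(z)) \]
is polynomial in the entries of the $u_j\in SU(2)$ and Laurent polynomial in $z\in\T^R$. A polynomial that
vanishes on $SU(2)$ vanishes on $SL(2,\C)$. Hence $\widehat f$ has exactly one extension of this type to
$SL(2,\C)^L\times\T^R$, which we also call $\widehat f$. By uniqueness, $f\mapsto\widehat f$ respects linear
combinations and products. We define
\[ \ap{f}(x,w,z)=\widehat f\big(v(x_1,w_1),\dots,v(x_L,w_L),z\big). \]
This is a polynomial in $x$ and a Laurent polynomial in $w$ and $z$. In the statement below the $w_j$ are
renamed $z_{R+1},\dots,z_{R+L}$.

\begin{thm}\label{thm-main}
Let $K$ be a compact connected Lie group, and put
\[ N=L,\qquad M=L+R,\qquad\delta(x)=\prod_{j=1}^Lx_j^{2m_j-1},\qquad C_K=\frac{2^Lm_1\cdots m_L}{(2\pi i)^M}. \]
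Then $f\mapsto\ap{f}$ is a unital algebra homomorphism
$\C[K]\to\C[x_1,\dots,x_N,z_1^{\pm1},\dots,z_M^{\pm1}]$, and for all $f,g\in\C[K]$ and all integers $p,q\ge0$,
\[ \int_Kf^pg^q\,dk=C_K\int_{[0,1]^N\times\T^M}\ap{f}{}^{\,p}\,\ap{g}{}^{\,q}\,\delta(x)\,
   dx_1\cdots dx_N\,\frac{dz_1}{z_1}\cdots\frac{dz_M}{z_M}. \]
\end{thm}

\bp The map is a homomorphism because $f\mapsto\widehat f$ is one. It is therefore enough to treat $p=1$ and
$q=0$. Fix $x\in[0,1)^L$ and $z\in\T^R$. The integrand in (\ref{eq-haar}) at $t=\psi(z)$ is
$\widehat f(u(x_1,w_1),\dots,u(x_L,w_L),z)$. This is a Laurent polynomial in $w$, and integration over
$w\in\T^L$ extracts its constant term. The substitution $w_j\mapsto w_j\sqrt{1-x_j^2}$ leaves the constant term
unchanged and turns the Laurent polynomial into $\ap{f}(x,w,z)$. So the claim follows from Theorem
\ref{thm-haar}.
\qed

Theorem \ref{thm-main} contains \cite[Theorem 5.5]{MT}, where $K$ is a direct product of simple groups and a
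torus and the map is only asserted to be linear, cf.\ \cite[Remark 5.4]{MT}. The reformulation of Mathieu's
conjecture in \cite[Proposition 6.2]{MT} is an immediate consequence, now for all $K$.

\begin{cor}
Let ${\cal A}(K)$ be the algebra of all $\ap{f}$ with $f\in\C[K]$, and for $h\in{\cal A}(K)$ let $I(h)$ be the
integral of $h\delta$ over $[0,1]^N\times\T^M$. Then Mathieu's conjecture holds for $K$ exactly when the
following is true: if $h,h'\in{\cal A}(K)$ and $I(h^n)=0$ for every $n\in\N$, then $I(h^nh')=0$ for all large
$n$.
\end{cor}

\begin{rema}
By \cite{DvK} and \cite{long2}, these equivalent conditions hold precisely when $K$ is a torus. The Lie-free
Conjectures 6.3 and 6.6 of \cite{MT} would imply them for every $K$, and are consequently false, as is pointed
out in \cite{long2}.
\end{rema}

\end{document}
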